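\documentclass[runningheads]{llncs}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\spnewtheorem{observation}{Observation}{\bfseries}{\itshape}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Sib}{\mathcal{S}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Ent}{\operatorname{Ent}}

\title{Generating hypergraphs with many\\ minimal hitting sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Generating hypergraphs with many minimal hitting sets}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
By the theorem of Moon and Moser, a graph on $n$ vertices has at most
$3^{n/3}$ minimal vertex covers. For hypergraphs with edges of size at
most~$d$, the largest number of minimal hitting sets grows as $\gamma_d^n$
for some $\gamma_d<2$. The order of $2-\gamma_d$ has remained open, with
the classical bounds placing it between $1/d$ and $(\log d)/d$.

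We prove that $\gamma_d=2-\Theta(1/d)$. For large $d$ we construct
hypergraphs showing $\gamma_d\ge 2-12/d$. We also improve the upper bound
for every $d\ge3$. For example, we lower the bound on $\gamma_3$ from
$1.6667$ to $1.597$, where the best lower bound is $1.5848$.

The construction also gives bounds of the right order for the number of
minimal solutions of subgraph deletion problems, for converting monotone
CNFs to DNFs, and for the number of prime implicants of a $d$-CNF.
\end{abstract}

\section{Introduction}

This paper asks how many inclusion-minimal solutions an instance of
\textsc{$d$-Hitting Set} can have. The answer limits every algorithm that
lists these solutions, however its rules are designed.

A hypergraph has \emph{rank} at most $d$ if each of its edges has at most
$d$ vertices. A vertex set is a \emph{hitting set} (or transversal) if it
meets every edge, and it is \emph{independent} if it contains no edge. The
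minimal hitting sets are exactly the complements of the maximal independent
sets. Let $f_d(n)$ be the largest number of such sets in a hypergraph of
rank at most $d$ on $n$ vertices, and let
$\gamma_d=\lim_{n\to\infty} f_d(n)^{1/n}$.

Moon and Moser~\cite{MoonM65} proved that $\gamma_2=3^{1/3}$. The study of
the hypergraph case goes back to Tomescu~\cite{Tomescu81}, whose
construction gives $\gamma_3\ge 10^{1/5}$. Lonc and
Truszczy\'nski~\cite{LoncT08} obtained the upper bound $1.6702^n$ for
$3$-uniform hypergraphs, and Cochefert et al.~\cite{CochefertCGK16} gave
bounds for all ranks. The best general bounds we know of in the literature
are
\begin{equation}\label{eq:known}
  \binom{2d-1}{d}^{1/(2d-1)}\;\le\;\gamma_d\;\le\;2-\frac1d .
\end{equation}
The lower bound comes from disjoint complete
hypergraphs~\cite[Theorem~5]{CochefertCGK16} and equals
$2-(1+o(1))\frac{\ln d}{2d}$. The upper bound is due to Fomin et
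al.~\cite{FominGLS19}. Thus \eqref{eq:known} leaves a factor of order
$\log d$ undetermined in $2-\gamma_d$.

To see where the logarithm comes from, split the vertices into blocks of
size $2d-1$ and make every $d$-subset of a block an edge. Each block now has
its own budget of $d-1$ vertices, and a maximal independent set has to spend
every budget exactly. Only a $\Theta(1/\sqrt d)$ fraction of the subsets of a
block does so. By Sperner's theorem, a loss of this kind is unavoidable as
long as the components have $O(d)$ vertices. We would rather let many blocks
share one budget. The difficulty is that an edge is then far too small to
see whether the budget has been spent.

Our problem has a parallel in the idea of \emph{red} vertices, which \v{C}erven\'y
and Such\'y~\cite{CervenyS23} introduced to generate branching algorithms.
They call a vertex of a pattern red if every one-vertex expansion at that
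vertex contains a pattern that has already been dealt with. An occurrence of
a pattern then also carries negative information: nothing more is attached
to its red part, although its other vertices may have arbitrary
surroundings. Maximality of an independent set is a condition of the same
kind, as it says that every one-vertex expansion contains an edge. Instead of computing the red part from
given patterns, we design the patterns so that, for very many sets, all
blocks are red at once.

Each of our edges shows one block completely and only a thin sample of its
surroundings. The new ingredient is that a thin sample can report the exact
number of vertices chosen in a large region, with a probability that depends
only on how thin the sample is. We arrange the regions in a binary tree. Then
the samples in one edge have total size $O(d)$, and we lose only a constant
factor per block. For the upper bound we expand the empty set one random
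vertex at a time, discarding the expansions that contain an edge. No
computer search is involved in either part.

Together, the two parts give, for all sufficiently large $d$,
\[
  2-\frac{12}{d}\;\le\;\gamma_d\;\le\;2-\frac{1.64}{d}.
\]
This settles the order of $2-\gamma_d$ and shows that disjoint complete
hypergraphs are not extremal for large $d$. We do not determine the constant
in front of $1/d$. Table~\ref{tab:results} compares our bounds
with~\eqref{eq:known}.

\begin{table}[t]
\centering
\caption{Bounds on $\gamma_d$. The new ones are proved in
Theorems~\ref{thm:rate} and~\ref{thm:upper}.}
\label{tab:results}
\setlength\tabcolsep{2mm}
\begin{tabular}{l|l|l|l|l}
 & \multicolumn{2}{c|}{Previously known} & \multicolumn{2}{c}{Our result}\\
$d$ & lower~\cite{CochefertCGK16,Tomescu81} & upper~\cite{FominGLS19}
    & lower & upper\\\hline
3 & 1.5848 & 1.6667 & -- & 1.597\\\hline
4 & 1.6618 & 1.7500 & -- & 1.720\\\hline
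5 & 1.7114 & 1.8000 & -- & 1.761\\\hline
6 & 1.7467 & 1.8334 & -- & 1.791\\\hline
7 & 1.7734 & 1.8572 & -- & 1.815\\\hline
8 & 1.7943 & 1.8750 & -- & 1.833\\\hline
large & $2-\Theta((\log d)/d)$ & $2-1/d$ & $2-12/d$ & $2-1.64/d$\\\hline
\end{tabular}
\end{table}

\paragraph*{Further Related Work}
The closest recent result is that of Lecomte and
Ramakrishnan~\cite{LecomteR26}. They remove a logarithmic loss of the same
origin from depth-three circuits for Majority, also by not fixing the weight
of each block separately. Their formulas use negations, so they do not give
hypergraphs. Gurumukhani et al.~\cite{GurumukhaniKPRST26} bound the number of
\emph{minimum}-weight solutions of $3$-CNFs, whereas we count all
inclusion-minimal hitting sets.

Three older ideas appear in our proofs. Estimating the size of a set from an
extreme random label is the idea of Flajolet and Martin~\cite{FlajoletM85}
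and of Cohen~\cite{Cohen97}; we label subsets instead of elements. The
observation that positive information can replace negative information once
the total size is fixed is due to Berkowitz~\cite{Berkowitz82}. Averaging
over a random order with Jensen's inequality follows Paturi, Pudl\'ak, and
Zane~\cite{PaturiPZ99}.

\paragraph*{Organization of the Paper}
Section~\ref{sec:prelim} introduces red sets and gauges, the functions that
read a size from a thin sample. Section~\ref{sec:output} turns a collection
of gauges into a hypergraph and identifies many of its maximal independent
sets. In Section~\ref{sec:generating} we generate the gauges and obtain the
lower bounds. The upper bounds are proved in Section~\ref{sec:upper}.
Section~\ref{sec:applying} contains the applications, and
Section~\ref{sec:future} lists what remains open.

\section{Definitions and Basic Observations}\label{sec:prelim}

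Edges of hypergraphs are nonempty. We write $X+v$ for $X\cup\{v\}$ and
$\log$ for the binary logarithm. The letter $e$ always denotes Euler's
number.

\begin{observation}\label{obs:limit}
The limit $\gamma_d$ exists, and $f_d(n)\le\gamma_d^n$ for every $n\ge1$.
The limit is the same if all edges are required to have size exactly $d$.
\end{observation}
\begin{proof}
The number of maximal independent sets is multiplicative under disjoint
unions. Hence $f_d(n+n')\ge f_d(n)f_d(n')$, and Fekete's lemma gives
$\gamma_d=\sup_n f_d(n)^{1/n}$. For the last claim, add a set $D$ of $d-1$
new vertices and use them to pad every edge to size $d$. If $X$ was a maximal
independent set, then $X\cup D$ is one in the new hypergraph.
\qed
\end{proof}

The next definition is our counterpart of the red vertices
of~\cite{CervenyS23}.

\begin{definition}[Blocked vertex, red set]
Let $X$ be an independent set. A vertex $v\notin X$ is \emph{blocked} by $X$
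if the expansion $X+v$ contains an edge. A vertex set $B$ is \emph{red} for
$X$ if every vertex of $B\setminus X$ is blocked by $X$.
\end{definition}

Given any partition of the vertices, an independent set is maximal if and
only if all classes of the partition are red for it.

\begin{definition}[Gauge]
Let $S$ be a finite set and $t\ge1$ an integer. A \emph{$t$-gauge} on $S$ is
a function $g$ from the subsets of $S$ to the non-negative integers such
that
\begin{enumerate}
\item $g(\emptyset)=0$ and $g(Y)\le g(Y')$ whenever $Y\subseteq Y'$, and
\item every $Y\subseteq S$ has a subset $W$, called a \emph{witness} of $Y$,
      with $|W|\le t$ and $g(W)=g(Y)$.
\end{enumerate}
The gauge is \emph{exact} on $Y$ if $g(Y)=|Y|$.
\end{definition}

The gauges will be placed on the nodes of a binary tree.

\begin{definition}[Parts, blocks, siblings]
Let $b,h\ge1$ be integers and let $R=\{1,\dots,r\}$ with $1\le r\le 2^hb$.
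For $0\le j\le h$, the \emph{parts of level $j$} are the nonempty sets of the
form $\{x\in R \mid (i-1)2^jb<x\le i2^jb\}$ with $i$ an integer. A part is
always considered together with its level. The parts of level $0$ are called
\emph{blocks}.

For a part $S$ of level $j<h$, let $S^+$ be the part of level $j+1$
containing it. The \emph{sibling} of $S$ is $S^+\setminus S$, and $S$ is
\emph{active} if its sibling is nonempty. For a block $B$, let $\Sib(B)$ be
the set of nonempty siblings of the parts of levels $0,\dots,h-1$ that
contain $B$.
\end{definition}

\begin{observation}\label{obs:tree}
For each block $B$, the members of $\Sib(B)$ are active parts, at most one
from each level, and together with $B$ they partition $R$. The number $n_j$
of active parts of level $j$ is at most $2|R|/(2^jb)$.
\end{observation}
\begin{proof}
Let $B=P_0\subseteq P_1\subseteq\dots\subseteq P_h=R$ be the parts containing
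$B$. Then $\Sib(B)$ consists of the nonempty sets $P_{j+1}\setminus P_j$.
Such a set is a part of level $j$ whose sibling is $P_j$, so it is active.
If $|R|\le2^jb$, then $n_j=0$. Otherwise
$n_j\le\lceil |R|/(2^jb)\rceil\le 2|R|/(2^jb)$.
\qed
\end{proof}

\section{The Output Hypergraph and Its Correctness}\label{sec:output}

In this section we assume that the gauges are given, and we build a
hypergraph from them. Fix $b$, $h$, and $R$ as above, an integer
\emph{budget} $s\ge0$, and positive integers $a,t_0,\dots,t_{h-1}$. For each
active part $S$, let $g_S$ be a $t_j$-gauge on $S$, where $j$ is the level of
$S$. For a block $B$ and a set $Z\subseteq R$ let
\[
  \varphi_B(Z)=|Z\cap B|+\sum_{S\in\Sib(B)} g_S(Z\cap S).
\]
This is the size of $Z$ as seen from $B$. Vertices inside $B$ are counted
directly, and the others are counted by the gauges.

\begin{definition}[Output hypergraph]\label{def:output}
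The \emph{output hypergraph} has vertex set $R$. A set $Z\subseteq R$ is an
edge if there is a block $B$ such that
\begin{enumerate}
\item $|Z\cap B|\le a+1$,
\item $|Z\cap S|\le t_j$ for every $S\in\Sib(B)$, where $j$ is the level of
      $S$, and
\item $\varphi_B(Z)>s$.
\end{enumerate}
\end{definition}

The edges are nonempty because $\varphi_B(\emptyset)=0$. By
Observation~\ref{obs:tree}, the rank is at most
\begin{equation}\label{eq:rank}
  a+1+\sum_{j<h}t_j .
\end{equation}
Let $\X$ be the family of all $X\subseteq R$ such that $|X|=s$ and
$|X\cap B|\le a$ for every block $B$.

\begin{theorem}\label{thm:correct}
Let $X\in\X$. If $g_S$ is exact on $X\cap S$ for every active part $S$, then
$X$ is a maximal independent set of the output hypergraph.
\end{theorem}
\begin{proof}
By exactness and Observation~\ref{obs:tree}, we have $\varphi_B(X)=|X|=s$ for
every block $B$. Each $\varphi_B$ is monotone, so $\varphi_B(Z)\le s$ for all
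$Z\subseteq X$. Hence $X$ contains no edge.

It remains to show that every block $B$ is red for $X$. Let
$v\in B\setminus X$. For each $S\in\Sib(B)$ choose a witness $W_S$ of
$X\cap S$, and let
\[
  Z=(X\cap B)\cup\{v\}\cup\bigcup_{S\in\Sib(B)}W_S .
\]
The first two conditions of Definition~\ref{def:output} hold for $Z$ and $B$.
Moreover,
\[
  \varphi_B(Z)=|X\cap B|+1+\sum_{S\in\Sib(B)}g_S(X\cap S)=s+1 .
\]
Thus $Z$ is an edge contained in $X+v$, and $v$ is blocked.
\qed
\end{proof}

The gauges may be wrong on most sets. In particular, the proof does not need
them to be exact on the expansions $X+v$, because the edge that blocks $v$
uses no gauge whose part contains $v$.

\section{Generating Gauges}\label{sec:generating}

We now need gauges that are simultaneously exact on many members of $\X$. We
first generate a single gauge at random. We then choose the parameters in two
ways, once to cover all $n$ and $s$, and once to obtain a good constant.

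\subsection{Random Labels}

\begin{lemma}\label{lem:gauge}
For every finite set $S$ and integer $t\ge1$ there is a probability
distribution on $t$-gauges $g$ on $S$ such that for every $Y\subseteq S$,
\[
  \Pr[g\text{ is exact on }Y]\;\ge\;\min\Big\{1,\frac{t}{e(|Y|+1)}\Big\}.
\]
\end{lemma}
\begin{proof}
Give each $t$-element set $W\subseteq S$ an independent random integer label
$\ell(W)\ge t$ with
\[
  \Pr[\ell(W)\ge w]=\binom{w}{t}^{-1}\qquad\text{for all integers }w\ge t.
\]
This defines a distribution, since the right-hand side decreases from $1$ to
$0$. Let $g(Y)=|Y|$ if $|Y|<t$. Otherwise let $g(Y)$ be the largest label of
a $t$-element subset of $Y$. Then $g$ is a $t$-gauge, and it is exact on all
sets of size less than~$t$.

Now let $w=|Y|\ge t$, $M=\binom wt$, and $M'=\binom{w+1}t$. The value $g(Y)$
is the maximum of $M$ independent labels. By the convexity of $x\mapsto x^M$,
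\begin{align*}
  \Pr[g(Y)=w]
   &=\Big(1-\frac1{M'}\Big)^M-\Big(1-\frac1M\Big)^M\\
   &\ge M\Big(1-\frac1M\Big)^{M-1}\Big(\frac1M-\frac1{M'}\Big)
    \;\ge\;\frac1e\Big(1-\frac{M}{M'}\Big),
\end{align*}
where $(1-1/M)^{M-1}$ is read as $1$ if $M=1$. Finally,
$1-M/M'=t/(w+1)$.
\qed
\end{proof}

The bound depends essentially only on the ratio $|Y|/t$. When this ratio is
bounded, the gauge is exact with constant probability. In contrast, a fixed
guess of the size of a random subset of $S$ is right only with probability
$O(1/\sqrt{|S|})$. This is the step that removes the logarithm.

\begin{lemma}\label{lem:average}
Suppose that $0<p_j\le\min\{1,t_j/(e(2^ja+1))\}$ for all $j<h$. Then the
gauges can be chosen so that the output hypergraph has at least
$|\X|\prod_{j<h}p_j^{n_j}$ maximal independent sets of size $s$.
\end{lemma}
\begin{proof}
Draw the gauges of the active parts independently according to
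Lemma~\ref{lem:gauge}. Fix $X\in\X$. A part $S$ of level $j$ consists of at
most $2^j$ blocks, so $|X\cap S|\le2^ja$. Hence $X$ satisfies the assumption
of Theorem~\ref{thm:correct} with probability at least
$\prod_{j<h}p_j^{n_j}$. The claim follows by linearity of expectation.
\qed
\end{proof}

\subsection{Parameters for All Sizes}

\begin{theorem}\label{thm:all}
For all integers $d,n\ge1$ and $0\le s\le n$ there is a hypergraph of rank at
most $d$ with $n$ vertices, at most $2^{4d}n$ edges, and at least
\[
  \binom ns\, 2^{-60n/d}
\]
maximal independent sets of size $s$.
\end{theorem}
\begin{proof}
If $d\le60$, then the claimed number is at most $1$, and $n-s$ edges of size
one suffice. Let $d>60$ and set
\[
  a=b=\lfloor d/2\rfloor,\qquad h=\lfloor\log b\rfloor,\qquad
  N=2^hb,\qquad t_j=\lfloor b/2^{j+1}\rfloor\quad(0\le j<h).
\]
Then $b\ge30$ and $h\ge4$. As $b/2^{j+1}\ge1$, we have $t_j\ge b/2^{j+2}$.
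Also $\sum_jt_j\le b-1$, so the bound~\eqref{eq:rank} is at most $2b\le d$.
Below we use twice that $\sum_{j\ge0}(2j+4)2^{-j}=12$.

First consider a vertex set $R$ with $|R|\le N$ and any budget $s'$. Since
$a=b$, the family $\X$ consists of all $s'$-element subsets of $R$. We have
$e(2^jb+1)\le 2^{j+2}b$, so Lemma~\ref{lem:average} applies with
$p_j=2^{-(2j+4)}$. By Observation~\ref{obs:tree},
\[
  \sum_{j<h}(2j+4)n_j\le\frac{2|R|}{b}\sum_{j\ge0}\frac{2j+4}{2^j}
  =\frac{24|R|}{b}.
\]
We obtain a hypergraph on $R$ with at least $\binom{|R|}{s'}2^{-24|R|/b}$
maximal independent sets of size $s'$.

Let us count its edges. A part of level $j$ has at most
$(e2^jb/t_j)^{t_j}\le2^{(2j+4)t_j}$ subsets of size at most $t_j$, and
$\sum_j(2j+4)t_j\le6b$. Hence each block gives rise to at most
$2^b\cdot2^{6b}\le2^{4d}$ edges, and there are at most $|R|$ blocks.

Now split the $n$ vertices into $q=\lceil n/N\rceil$ nonempty sets
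$R_1,\dots,R_q$ of size at most $N$. The number $\binom ns$ is the sum of
$\prod_i\binom{|R_i|}{s_i}$ over all tuples with $0\le s_i\le|R_i|$ and
$\sum_is_i=s$. There are at most $(N+1)^{q-1}$ such tuples. Since
$N+1\le2^{2h+1}$ and $2h+1\le2^h$, this is at most
$2^{(2h+1)n/N}\le2^{n/b}$. Choose a tuple with the largest product, build a
hypergraph on each $R_i$ with budget $s_i$, and take the disjoint union. It
has at least $\binom ns2^{-25n/b}$ maximal independent sets of size $s$, and
$25/b\le60/d$.
\qed
\end{proof}

\subsection{Parameters for Large Rank}

Theorem~\ref{thm:all} already gives $\gamma_d\ge2^{1-60/d}=2-O(1/d)$. The
constant improves if we use that a typical set fills only about half of each
block.

\begin{theorem}\label{thm:rate}
For all sufficiently large $d$ we have $\gamma_d\ge2-12/d$.
\end{theorem}
\begin{proof}
Let $b=\lfloor1.3d\rfloor$, $h=\lfloor\log b\rfloor$, $|R|=N=2^hb$, and
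$s=N/2$. Note that $b^2/2<N\le b^2$. Set
\[
  a=\lceil b/2+b^{2/3}\rceil,\qquad
  t_j=\lceil (a+1)/2^{j+2}\rceil\quad(0\le j<h).
\]
The bound~\eqref{eq:rank} is at most $\frac32(a+1)+h=(0.975+o(1))d$, which is
at most $d$ for large $d$.

A uniformly random subset of $R$ has size $s$ with probability at least
$1/(N+1)$. By Hoeffding's inequality, it has more than $a$ vertices in some
block with probability at most $2^h\exp(-2b^{1/3})=o(1/N)$. Thus
$|\X|\ge2^N/(2N+2)$ for large $d$.

Since $2^ja+1\le2^j(a+1)$, Lemma~\ref{lem:average} applies with
$p_j=2^{-(2j+2)}/e$. Here $n_j=N/(2^jb)$, so
\[
  \sum_{j<h}n_j\ln\frac1{p_j}
  \le\frac Nb\sum_{j\ge0}\frac{1+(2j+2)\ln2}{2^j}
  =(2+8\ln2)\frac Nb .
\]
By Observation~\ref{obs:limit},
\[
  \ln\gamma_d\ge\ln2-\frac{2+8\ln2}{b}-\frac{\ln(2N+2)}{N}.
\]
The last term is $o(1/d)$, and $(2+8\ln2)/1.3<5.81$. Hence
$\gamma_d\ge2e^{-6/d}\ge2-12/d$ for large $d$.
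\qed
\end{proof}

\section{The Random Expansion Algorithm}\label{sec:upper}

We turn to upper bounds. Throughout this section the hypergraph has $n$
vertices and rank at most $d$, where $d\ge2$.

\subsection{The Algorithm and Its Analysis}

For an independent set $J$, let $u(J)$ be the number of vertices outside $J$
that are not blocked by $J$. The algorithm is the random greedy one. It
starts with $J=\emptyset$ and, while $u(J)>0$, adds one of these $u(J)$
vertices uniformly at random. It stops when the whole vertex set is red, that
is, when $J$ is a maximal independent set. We show that no outcome is too
unlikely, so there cannot be too many outcomes.

Let $p(x)=1+x+\dots+x^{d-2}$, and define
\[
  G_d(\lambda)=\int_0^1\ln\big(1+\lambda p(x)\big)\,dx,
  \qquad
  \beta_d=\exp\Big(\sup_{\lambda\ge0}\frac{G_d(\lambda)}{1+\lambda}\Big).
\]

\begin{lemma}\label{lem:greedy}
Every maximal independent set with at least $d$ vertices is returned with
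probability at least $\beta_d^{-n}/n$. Consequently, $\gamma_d\le\beta_d$.
\end{lemma}
\begin{proof}
Let $X$ be such a set, $s=|X|$, and $\lambda=(n-s)/s$. Order $X$ uniformly at
random and let $J_i$ consist of its first $i$ vertices. Every order of $X$ is
a possible run of the algorithm. By two applications of Jensen's inequality,
the probability $P$ of returning $X$ satisfies
\begin{equation}\label{eq:jensen}
  P=s!\;\Ex\prod_{i=0}^{s-1}\frac1{u(J_i)}
  \;\ge\; s!\exp\Big(-\sum_{i=0}^{s-1}\Ex\ln u(J_i)\Big)
  \;\ge\;\prod_{i=0}^{s-1}\frac{s-i}{\Ex\,u(J_i)} .
\end{equation}

Fix $i\le s-1$ and $v\notin X$. The set $X+v$ contains an edge, and this edge
contains $v$. Hence there are distinct $x_0,\dots,x_{d-2}\in X$ such that $v$
is blocked by $J_i$ whenever all of them lie in $J_i$. The probability that
$x_m\notin J_i$ is $(s-i)/s$. Conditioned on this event, $J_i$ is a uniformly
random $i$-element subset of the other $s-1$ vertices of $X$, so it contains
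$x_0,\dots,x_{m-1}$ with probability at most $(i/(s-1))^m$. We sum over the
least $m$ with $x_m\notin J_i$ and get
\[
  \Pr[v\text{ is not blocked by }J_i]\le\frac{s-i}{s}\,p\Big(\frac i{s-1}\Big).
\]
There are $s-i$ vertices in $X\setminus J_i$ and $n-s$ vertices outside $X$.
Therefore
\[
  \Ex\,u(J_i)\le(s-i)\Big(1+\lambda\,p\Big(\frac i{s-1}\Big)\Big).
\]

The function $\psi(x)=\ln(1+\lambda p(x))$ is non-negative and
non-decreasing on $[0,1]$. As $s\ge d$, we have
$\psi(1)=\ln(1+\lambda(d-1))\le\ln n$. By~\eqref{eq:jensen} and
$s=n/(1+\lambda)$,
\[
  \ln\frac1P\le\sum_{i=0}^{s-1}\psi\Big(\frac i{s-1}\Big)
  \le(s-1)G_d(\lambda)+\psi(1)\le n\ln\beta_d+\ln n .
\]

The probabilities of all outcomes sum to one, and at most $(n+1)^d$ sets have
fewer than $d$ vertices. Hence $f_d(n)\le n\beta_d^n+(n+1)^d$. Since
$\beta_d\ge1$, taking $n$-th roots gives $\gamma_d\le\beta_d$.
\qed
\end{proof}

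\subsection{Obtained Bounds}

It remains to estimate $\beta_d$. For $d=3$ the integral is elementary.

\begin{lemma}\label{lem:three}
We have $\beta_3<1.597$.
\end{lemma}
\begin{proof}
For $\lambda>0$,
\begin{align*}
  G_3(\lambda)&=\frac{(1+2\lambda)\ln(1+2\lambda)-(1+\lambda)\ln(1+\lambda)}
                     {\lambda}-1,\\
  G_3'(\lambda)&=\frac1\lambda-\frac1{\lambda^2}\ln\frac{1+2\lambda}{1+\lambda}.
\end{align*}
At $\lambda=1.453$ the values are $1.14788\ldots$ and $0.46788\ldots$,
respectively. The tangent at this point thus has both slope and intercept
less than $0.4681$. The function $G_3$ is concave, being an integral of
concave functions. Hence $G_3(\lambda)\le0.4681(1+\lambda)$ for all
$\lambda\ge0$, and $e^{0.4681}<1.597$.
\qed
\end{proof}

\begin{lemma}\label{lem:general}
For $d\ge4$ we have $\beta_d\le1+e^{-c}$, where $c=\pi^2/(6(d+1))$.
\end{lemma}
\begin{proof}
Since $G_d(0)=0$, we may assume $\lambda>0$. Let $\mu=1/\lambda$ and
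$\sigma=1/(1+\lambda)=\mu/(1+\mu)$, and let
$\Ent(\sigma)=-\sigma\ln\sigma-(1-\sigma)\ln(1-\sigma)$. For $0<x<1$ we have
$1+\mu(1-x)\le e^{\mu(1-x)}\le x^{-\mu}$, and therefore
\[
  1+\lambda p(x)
  =\frac{1+\lambda-x}{1-x}\Big(1-\frac{x^{d-1}}{1+\mu(1-x)}\Big)
  \le\frac{1+\lambda-x}{1-x}\big(1-x^{d-1+\mu}\big).
\]
The logarithm of the first factor integrates to
$(1+\lambda)\ln(1+\lambda)-\lambda\ln\lambda=\Ent(\sigma)/\sigma$. For the
second factor we use that, for $r>0$,
\[
  -\int_0^1\ln(1-x^r)\,dx=\sum_{i\ge1}\frac1{i(ir+1)}\ge\frac{\pi^2}{6(r+1)}.
\]
It follows that
\begin{equation}\label{eq:ent}
  \frac{G_d(\lambda)}{1+\lambda}
  \le\Ent(\sigma)-\frac{\pi^2}6\cdot\frac{\sigma}{d+\mu}.
\end{equation}
The maximum of $\Ent(y)-cy$ over $0<y<1$ is $\ln(1+e^{-c})$. In particular,
$\ln2-c/2\le\ln(1+e^{-c})$. We distinguish three cases.

If $\mu\le1$, then the right-hand side of~\eqref{eq:ent} is at most
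$\Ent(\sigma)-c\sigma$.

If $1\le\mu\le d$, then
$\sigma/(d+\mu)=1/(d+1+\mu+d/\mu)\ge1/(2(d+1))$, so the right-hand side is at
most $\ln2-c/2$.

If $\mu>d$, then $\sigma>4/5$, and the right-hand side is at most
$\Ent(4/5)<0.51<\ln2-\pi^2/60\le\ln2-c/2$.
\qed
\end{proof}

\begin{theorem}\label{thm:upper}
For every $n\ge1$ we have $f_3(n)\le1.597^n$ and, for $d\ge4$,
\[
  f_d(n)\le\Big(1+e^{-\pi^2/(6(d+1))}\Big)^n .
\]
Moreover, $\gamma_d=2-\Theta(1/d)$.
\end{theorem}
\begin{proof}
The bounds follow from Observation~\ref{obs:limit} and
Lemmata~\ref{lem:greedy}, \ref{lem:three}, and~\ref{lem:general}. The
displayed base is $2-(\pi^2/6-o(1))/d$, which is below $2-1.64/d$ for large
$d$. Theorem~\ref{thm:rate} supplies the lower bound of the same order.
\qed
\end{proof}

These bases are smaller than $2-1/d$ for every $d\ge3$. For $d\le4$ see
Table~\ref{tab:results}. For $d\ge5$ we have
$\pi^2/(6(d+1))>1/(d-1)\ge-\ln(1-1/d)$.

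\section{Applying the Bounds to Graphs and Formulas}\label{sec:applying}

\subsection{Minimal Solutions of \textsc{$\F$-Subgraph Vertex Deletion}}

Let $\F$ be a finite set of connected graphs. As in~\cite{CervenyS23}, a
\emph{solution} for a graph $G$ is a vertex set whose deletion leaves no
subgraph isomorphic to a member of $\F$. These special hitting set instances
already attain the order of growth found above.

\begin{corollary}
If all graphs in $\F$ have at most $d$ vertices, then an $n$-vertex graph has
at most $\gamma_d^n$ minimal solutions. For every $d\ge14$ there is such a
set $\F$ for which arbitrarily large $n$-vertex graphs have at least
$(2-O(1/d))^n$ minimal solutions.
\end{corollary}
\begin{proof}
Solutions are the hitting sets of the vertex sets of all copies of graphs
from $\F$, which gives the upper bound.

Let $k=\lfloor d/2\rfloor\ge7$. Take the tree on $k$ vertices formed by three
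paths of lengths $1$, $2$, and $k-4$ with a common end, and let $K$ be its
complement. The graph $K$ has no nontrivial automorphism. Its minimum degree
is $k-4\ge(k-1)/2\ge3$, so it is connected. Obtain $G$ from $K$ by adding,
for each pair of vertices of $K$, a new vertex adjacent exactly to this pair.
Let $V$ be the set of the $N=\binom k2$ new vertices. By
Theorem~\ref{thm:all} with $s=\lfloor N/2\rfloor$, there is a hypergraph $H$
on $V$ of rank at most $k$ with at least $2^{N-O(k)}$ maximal independent
sets. Let $\F$ consist of the graphs $G[V(K)\cup Z]$ for all edges $Z$ of
$H$. They are connected and have at most $d$ vertices.

Consider an embedding of $G[V(K)\cup Z]$ into $G$ as a subgraph. The vertices
of $V$ have degree two in $G$, so $V(K)$ is mapped into itself. The embedding
thus restricts to an automorphism of $K$, which is the identity. Each vertex
of $Z$ is then fixed as well, because it is determined by its two neighbors.
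Hence, for $X\subseteq V$, the graph $G[V(K)\cup X]$ contains a member of
$\F$ if and only if $X$ contains an edge of $H$. Every maximal independent
set $X$ of $H$ therefore gives a minimal solution $V\setminus X$.

The graph $G$ has $N+k$ vertices and at least
$2^{N-O(k)}=2^{(1-O(1/k))(N+k)}$ minimal solutions. As the graphs in $\F$ are
connected, the number of minimal solutions multiplies over disjoint copies
of $G$.
\qed
\end{proof}

\subsection{Converting Monotone CNFs to DNFs}

Miltersen, Radhakrishnan, and Wegener~\cite{MiltersenRW05} proved the
following. There is $\varepsilon>0$ such that for all large $n$ and all $m$
with $n/\varepsilon\le m\le2^{\varepsilon n}$, the largest DNF size of an
$n$-variable function having a CNF with at most $m$ clauses is
$2^{n-\Theta(n/\log(m/n))}$. We may assume $\varepsilon\le1/16$. Among
monotone functions, disjoint complete hypergraphs lose an additional factor
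of $\log\log(m/n)$ in the subtracted term. We show that the only real
obstacle is Sperner's theorem.

\begin{corollary}
In the same range, the largest DNF size of a monotone $n$-variable function
having a CNF with at most $m$ clauses is
\[
  2^{\,n-\Theta(n/\log(m/n)+\log n)} .
\]
For $m=n^c$ with a constant $c>1$, this is $2^{n-\Theta(n/\log n)}$.
\end{corollary}
\begin{proof}
The DNF size of a monotone function is the number of its minimal true points.
Indeed, one term for each such point suffices, and a term implying the
function covers at most one of them. The upper bound thus follows from the
theorem quoted above and from Sperner's theorem. For the lower bound, apply
Theorem~\ref{thm:all} with $d=\lfloor\frac14\log(m/n)\rfloor\ge1$ and
$s=\lfloor n/2\rfloor$, and turn each edge into a clause of positive
literals. There are at most $m$ clauses, and the minimal true points are the
minimal hitting sets.
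\qed
\end{proof}

\subsection{Prime Implicants of $d$-CNFs}

A \emph{prime implicant} of a formula is a minimal partial assignment all of
whose completions satisfy it. Moss\'e, Sha, and Tan~\cite{MosseST22} proved
that a $d$-CNF on $n$ variables has at most $n\cdot3^{(1-\Omega(1/d))n}$
prime implicants. Disjoint copies of a function of Chandra and
Markowsky~\cite{ChandraM78} have $3^{(1-O((\log d)/d))n}$ of them; see
also~\cite{Talebanfard16}. It is the upper bound that has the right order.

\begin{corollary}
For all $d,n\ge1$ there is a $d$-CNF on $n$ variables with at least
$3^n\,2^{-120n/d}/(n+1)^2$ prime implicants.
\end{corollary}
\begin{proof}
There are $3^n$ pairs $(A_1,A_2)$ of disjoint sets of variables. Choose
$k_1,k_2$ so that at least $3^n/(n+1)^2$ of them have $|A_1|=k_1$ and
$|A_2|=k_2$. For $i=1,2$, Theorem~\ref{thm:all} with $s=n-k_i$ gives a
hypergraph $H_i$ in which at least a $2^{-60n/d}$ fraction of the
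$k_i$-element sets are minimal hitting sets. Permute the vertices of $H_1$
and $H_2$ independently and uniformly at random. For a fixed pair of the
chosen sizes, each $A_i$ is a minimal hitting set of its $H_i$ with joint
probability at least $2^{-120n/d}$. Fix permutations for which at least this
fraction of the pairs succeeds.

Take a clause of positive literals for each edge of $H_1$ and a clause of
negative literals for each edge of $H_2$. Consider the partial assignment
that sets $A_1$ to true and $A_2$ to false. All its completions satisfy the
formula if and only if it makes a literal of every clause true, that is, if
and only if $A_i$ is a hitting set of $H_i$ for $i=1,2$. Hence every
successful pair is a prime implicant.
\qed
\end{proof}

\section{Future Research Directions}\label{sec:future}

We have shown that $d(2-\gamma_d)$ eventually lies between $1.64$ and $12$.
We do not know whether it converges. The parameters of
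Theorem~\ref{thm:rate} were chosen for a short proof, but we do not expect
tuning alone to close the gap.

For $d=3$ the remaining interval is $1.5848\le\gamma_3\le1.597$. The
algorithm of Section~\ref{sec:upper} treats all unblocked vertices alike. One
could weight them according to their surroundings, and a generated case
analysis in the manner of~\cite{CervenyS23} might then decide whether
$\gamma_3=10^{1/5}$. It would also be interesting to find the least $d$ for
which disjoint complete hypergraphs are not optimal.

Finally, the independent sets we construct are maximal, but they need not be
maximum, since the gauges may underestimate a larger set. Our results
therefore do not answer the question of Gurumukhani et
al.~\cite{GurumukhaniKPRST26} on monotone depth-three circuits for Majority,
which concerns hitting sets of minimum size.

\begin{thebibliography}{99}

\bibitem{Berkowitz82}
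Berkowitz, S.J.: On some relationships between monotone and non-monotone
circuit complexity. Technical report, University of Toronto (1982)

\bibitem{CervenyS23}
\v{C}erven\'y, R., Such\'y, O.: Generating faster algorithms for $d$-Path
Vertex Cover. In: WG 2023. Full version on arXiv (2021)

\bibitem{ChandraM78}
Chandra, A.K., Markowsky, G.: On the number of prime implicants. Discrete
Math. \textbf{24}(1), 7--11 (1978)

\bibitem{CochefertCGK16}
Cochefert, M., Couturier, J.F., Gaspers, S., Kratsch, D.: Faster algorithms
to enumerate hypergraph transversals. In: LATIN 2016. arXiv:1510.05093

\bibitem{Cohen97}
Cohen, E.: Size-estimation framework with applications to transitive closure
and reachability. J. Comput. Syst. Sci. \textbf{55}(3), 441--453 (1997)

\bibitem{FlajoletM85}
Flajolet, P., Martin, G.N.: Probabilistic counting algorithms for data base
applications. J. Comput. Syst. Sci. \textbf{31}(2), 182--209 (1985)

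\bibitem{FominGLS19}
Fomin, F.V., Gaspers, S., Lokshtanov, D., Saurabh, S.: Exact algorithms via
monotone local search. J. ACM \textbf{66}(2) (2019). arXiv:1512.01621

\bibitem{GurumukhaniKPRST26}
Gurumukhani, M., Kleber, D., Paturi, R., Rosin, C., Saks, M., Talebanfard,
N.: The exact complexity of Majority in depth-three circuits with bottom
fan-in three. arXiv:2601.04072 (2026)

\bibitem{LecomteR26}
Lecomte, V., Ramakrishnan, P.: Optimal shallow circuits for Majority.
arXiv:2609.34029 (2026)

\bibitem{LoncT08}
Lonc, Z., Truszczy\'nski, M.: On the number of minimal transversals in
3-uniform hypergraphs. Discrete Math. \textbf{308}(16), 3668--3687 (2008)

\bibitem{MiltersenRW05}
Miltersen, P.B., Radhakrishnan, J., Wegener, I.: On converting CNF to DNF.
Theor. Comput. Sci. \textbf{347}(1--2), 325--335 (2005)

\bibitem{MoonM65}
Moon, J.W., Moser, L.: On cliques in graphs. Israel J. Math. \textbf{3},
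23--28 (1965)

\bibitem{MosseST22}
Moss\'e, M., Sha, H., Tan, L.Y.: A generalization of the satisfiability
coding lemma and its applications. In: SAT 2022. LIPIcs, vol.~236, article~9

\bibitem{PaturiPZ99}
Paturi, R., Pudl\'ak, P., Zane, F.: Satisfiability coding lemma. Chicago J.
Theor. Comput. Sci. (1999)

\bibitem{Talebanfard16}
Talebanfard, N.: On the structure and the number of prime implicants of
2-CNFs. Discrete Appl. Math. \textbf{200} (2016). arXiv:1408.2662

\bibitem{Tomescu81}
Tomescu, I.: Le nombre maximum de cliques et de recouvrements par cliques des
hypergraphes chromatiques complets. Discrete Math. \textbf{37}, 263--277
(1981)

\end{thebibliography}

\end{document}
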